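# Size Bounds for Garbled Gates with Adaptive Evaluators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the size of a garbled AND gate in the random oracle model, without assuming that the garbler or the evaluator computes linearly. With $\lambda$-bit wire labels, the standard schemes send $1.5\lambda+O(1)$ bits for free-XOR labels and $2\lambda+O(1)$ bits for independent labels. Januzelli, Rosulek and Roy showed that these sizes are optimal if the evaluator's oracle queries are non-adaptive and *coordinated*, meaning that it knows which other input combinations make each query. We remove the first hypothesis: both bounds hold, up to lower-order terms, for adaptive coordinated evaluators with $\lambda-o(\lambda)$ bits of security. We also show that exponential security is needed, by giving an adaptive coordinated free-XOR gate with $\lambda+s+16$ bits and about $s$ bits of security. Finally, we show that the free-XOR bound holds for non-adaptive evaluators without coordination. Either hypothesis alone thus yields that bound. Evaluators that are both adaptive and uncoordinated are not covered.

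## 1. Introduction

We study how many bits are needed to garble one AND gate when the only cryptographic resource is a random oracle. We describe the question and our answer informally here, and give the definitions in the next section.

In a garbled circuit [Yao 1986], each wire has two labels, one for each truth value. For every gate, a *garbler* publishes a string $G$. An *evaluator* holding one label of each input wire uses $G$ to compute one label of the output wire. It should learn neither the truth values nor the other labels. Under the *free-XOR* convention [Kolesnikov and Schneider 2008], the two labels of every wire differ by the same secret string. XOR gates then cost nothing, and the size of the circuit is governed by its AND gates.

Zahur et al. [2015] garbled an AND gate with $2\lambda$ bits and proved this optimal for a class of linear schemes. Rosulek and Roy [2021] left that class, reached $1.5\lambda+O(1)$ bits, and asked whether this size is optimal in a more inclusive model. The most general answer we know is that of Januzelli et al. [2025]. They allow arbitrary computation but require the evaluator's queries to be non-adaptive and coordinated. Throughout this paper, "adaptive" means that an oracle query may depend on earlier answers.

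Adaptivity changes what evaluators can share. A gate has four input combinations. From their labels alone, any two of them can derive a key that is hidden from the other two, but no three can derive a key that is hidden from the fourth. An adaptive evaluator can decrypt such a key from $G$ and then hash it. Keys known to all combinations but one are the resource behind one-hot garbling [Heath and Kolesnikov 2021].

We show that these keys do give smaller gates, at a price in security. Suppose that inactive labels remain almost fully unpredictable to attackers making $2^s$ queries, where $s\le\lambda$. Up to lower-order terms, the least size $m$ of a coordinated free-XOR gate then satisfies

$$\lambda+s/2\;\le\;m\;\le\;\lambda+s.$$

Against polynomially many queries, adaptivity therefore reduces the size to $\lambda+o(\lambda)$. At the full level $s=\lambda$ it gives no improvement, and the scheme of Rosulek and Roy is optimal.

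The lower bound has two steps. We first show that, if $G$ is short, an outside observer who sees only $G$ can find every query shared by three input combinations. We then make that observer's transcript public. The remaining queries are each shared by at most two combinations, and submodularity gives the bound.

Section 2 defines the model, and Section 3 lists the properties of it that we need. Section 4 presents the adaptive lower bounds, including the bound $2\lambda$ for independent labels. Section 5 removes coordination for non-adaptive evaluators, and Section 6 gives the construction. Section 7 discusses related and future work. The technical proofs are in the appendices.

## 2. Overview of the model

Logarithms are in base 2, addition of strings is XOR, and $[\varphi]$ is $1$ if $\varphi$ holds and $0$ otherwise. The oracle $H$ is a uniformly random function from strings to bits. A call with a longer output is a sequence of one-bit queries.

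Let $P=\{0,1\}^2$ be the set of *positions*. The input labels are $\lambda$-bit strings $X=(A_0,A_1,B_0,B_1)$, and the evaluator at $p=(i,j)$ holds $X_p=(A_i,B_j)$. The indices $i,j$ are the public colour bits of the labels. The truth values are fixed by a secret *scenario* $\pi\in P$, which is the position at which both inputs are true.

We consider two distributions of labels.

- With *free-XOR labels*, $A_0,B_0,\Delta$ are independent and uniform, $A_1=A_0+\Delta$, and $B_1=B_0+\Delta$.
- With *independent labels*, all four labels are independent and uniform.

Distinct positions $p=(i,j)$ and $q$ have a *common label* $L_{pq}$, which both can compute. It is $A_i$ if they agree in the first coordinate and $B_j$ if they agree in the second. Otherwise we call them *opposite*. In that case $L_{pq}$ is $A_i+B_j$ for free-XOR labels and is empty for independent labels.

**Definition 1.** A *gate* of size $m$ with $t\ge1$ queries consists of two oracle algorithms, both of unbounded computational power.

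- The garbler is randomized and may make any finite number of queries. On input $(X,\pi)$, it returns $G\in\{0,1\}^m$ and output labels $C_0,C_1$.
- The evaluator is deterministic. On input $(p,G,X_p)$, it returns a string $Y_p$. Whatever inputs and answers it receives, it makes at most $t$ queries and repeats none.

A *run* consists of one execution of the garbler and the four executions of the evaluator. It is *correct* if $Y_p=C_{[p=\pi]}$ for all $p$. The gate is *$\delta$-correct* if, in every scenario, the run is correct with probability at least $1-\delta$.

We do not require that $C_1=C_0+\Delta$. Our lower bounds hold for any choice of output labels.

**Definition 2.** Suppose that the evaluator at $p$ issues each query with a *tag*, which is a set of positions containing $p$. The oracle ignores tags. A run is *coordinated* if each query is made by exactly the positions in its tag. The gate is *$\delta$-coordinated* if, in every scenario, the run is coordinated with probability at least $1-\delta$.

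For example, the evaluator of Rosulek and Roy hashes $A_i$, $B_j$ and $A_i+B_j$. Each of these calls is shared with one other position, and the evaluator knows which. Definition 2 also allows queries and tags to depend on earlier answers.

An *attacker at $p$* is a randomized algorithm of unbounded computational power that receives $(G,X_p)$ and makes at most $Q$ queries. The labels *inactive* at $p=(i,j)$ are $A_{1-i}$, $B_{1-j}$ and $C_{1-[p=\pi]}$.

**Definition 3.** A gate is *$(Q,\ell,\delta)$-secure* if the following hold for every position $p$ and every attacker at $p$.

1. (*Privacy.*) The attacker's output distributions in any two scenarios are at statistical distance at most $\delta$.
2. (*Secrecy.*) Fix a scenario and one of the three inactive labels. If the attacker outputs a list of at most $2^\ell$ strings, then the list contains that label with probability at most $\delta$.

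The parameter $Q$ measures the work that the gate withstands, and $\ell$ measures the uncertainty left in the inactive labels. Our lower bounds only need $\delta$ to be a small constant.

## 3. Some information theory of the model

In this section we fix a $(Q,\ell,\delta)$-secure gate with $t\le Q$. A run is *good* if it is correct and coordinated. We assume that runs are good with probability $1-O(\delta)$ in every scenario. Constants in $O(\cdot)$ are absolute, and in particular independent of $\delta$. We assume that $\delta$ is sufficiently small and put

$$k=\log(1/\delta),\qquad \varepsilon=m-\ell.$$

The lemmas of this section are proved in Appendix A.

An *observer* is a randomized algorithm that receives $G$ and makes at most $Q-t$ queries. Its *record* $Z$ consists of $G$, its coins, and its queries with their answers. Fix an observer, possibly the trivial one that does nothing.

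The *view* of $p$ is $V_p=(X_p,T_p)$. Here $T_p$ is the set of triples (query, tag, answer) from the execution at $p$ whose query does not occur in $Z$. The pair $(Z,V_p)$ determines that execution, including $Y_p$. An attacker at $p$ can produce this pair by running the observer and the evaluator.

We use information densities rather than their averages (see [Han 2003]), since we shall need probabilities of guessing. For discrete random variables $U,V$, let $h(U\mid V)$ be the random variable obtained by evaluating

$$-\log\Pr[U=u\mid V=v,\ Z=z]$$

at the actual outcome $(U,V,Z)$. Conditioning on $Z$ is always implicit, and we omit $V$ when it is constant. These quantities are non-negative and satisfy $h(U,V)=h(V)+h(U\mid V)$.

We write $a\lesssim b$ if $\Pr[a>b+ck]\le c\delta$ for an absolute constant $c$. A bounded number of such relations may be added or composed. We say that $V$ *determines* $F$ if $F$ equals a fixed function of $(Z,V)$ with probability $1-O(\delta)$.

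**Lemma 4.**

1. *If $\nu\ge0$ and $\sum_u\nu(u\mid v,z)\le1$ for all $v,z$, then $h(U\mid V)\lesssim-\log\nu(U\mid V,Z)$.*
2. *If $V$ determines $F$, then $h(U\mid V)\lesssim h(U\mid F)$.*
3. *If each of $U$ and $V$ determines $F$, then $h(U,V)+h(F)\lesssim h(U)+h(V)$.*
4. *Let $a$ and $b$ be sums and differences of boundedly many fixed functions of $(Z,V_p)$ and densities of such functions. If $a\lesssim b$ in one scenario, then $a\lesssim b$ in every scenario.*

The last item is where privacy enters. It allows us to combine inequalities about one view that were proved in different scenarios.

A *part* of $V_p$ consists of a label component and the triples of $T_p$ whose tags lie in a prescribed family. The label component is empty, a common label $L_{pq}$, or $X_p$. The *length* $|U|$ of a part $U$ is the number of its label bits plus the number of its triples. Two kinds of parts occur repeatedly.

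- $M_{pq}$ consists of $L_{pq}$ and the triples whose tags contain $q$.
- $J_{pqr}$ consists of $L_{pq}$, $L_{pr}$, and the triples whose tags contain $q$ or $r$.

Two non-empty common labels of $p$ are equivalent to $X_p$, so $J_{pqr}$ is a part. In a good run, $M_{pq}=M_{qp}$.

For $I\subseteq P$, let $V_I=(V_p)_{p\in I}$. Its length is the logarithm of the number of possible tuples $(X_p)_{p\in I}$, plus the number of distinct queries in these views. The *deficiency* of a part or of a tuple of views is

$$D(U)=|U|-h(U).$$

Given the values of $Z$ and of a part $U$ of $V_p$, one can try to *replay* that part. Choose $X_p$ uniformly among the values compatible with the label component, and run the evaluator. Answer a query from $Z$ if it occurs there. Otherwise, if its tag lies in the prescribed family, answer it from $U$, and abort if it is not listed there with that tag. Answer every other query with a new random bit. Let $\alpha(U)$ be the probability that this execution finishes and has exactly the part $U$.

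**Lemma 5.** *For every part $U$ of $V_p$,*

$$D(U)+\log(1/\alpha(U))\lesssim D(V_p).$$

*In particular, $D(U)\lesssim D(V_p)$ and $0\lesssim D(V_p)$.*

**Lemma 6.** *For every $I\subseteq P$, we have $D(V_I)\lesssim m$.*

**Lemma 7.** *In every scenario, and for all $p\ne q$,*

$$h(Y_p\mid M_{pq})\gtrsim\ell\qquad\text{and}\qquad h(X_p\mid M_{pq},Y_p)\gtrsim\ell .$$

Lemma 6 is the only place where the size of $G$ is used. It holds however the garbler computes, and hence also for garblers that use rejection sampling.

## 4. Lower bounds for adaptive evaluators

**Theorem 8.** *There are absolute constants $\delta>0$ and $c$ such that every $\delta$-correct, $\delta$-coordinated, $(Q,\ell,\delta)$-secure gate of size $m$ with $t\le Q$ queries satisfies the following.*

1. *With free-XOR labels,*
$$m\ge\min\Big\{2\ell-\frac\lambda2,\ \ \ell+\frac12\log\frac Qt\Big\}-c.$$
2. *With independent labels,*
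$$m\ge\min\Big\{2\ell,\ \ \ell+\log\frac Qt\Big\}-c.$$

**Corollary 9.** *Consider a family of such gates with $t=2^{o(\lambda)}$, $Q=2^{\lambda-o(\lambda)}$ and $\ell=\lambda-o(\lambda)$. Then $m\ge1.5\lambda-o(\lambda)$ with free-XOR labels, and $m\ge2\lambda-o(\lambda)$ with independent labels.*

These bounds match the sizes achieved by Rosulek and Roy [2021] and by Gueron et al. [2015]. The number of rounds of queries is not restricted.

The theorem follows from three statements, which we make under the assumptions of Section 3 and prove in Appendix B. The first measures the cost of making several positions agree on their output.

**Lemma 10.** *Let $p,q,r$ be distinct positions.*

1. *If $\pi\notin\{p,q\}$, then $D(V_{\{p,q\}})\gtrsim\ell$ and $D(M_{pq})\gtrsim D(V_p)-\varepsilon$.*
2. *In every scenario, $D(J_{pqr})-h(Y_p\mid J_{pqr})\gtrsim D(V_p)-\varepsilon$.*

The first item and Lemma 6 give $\varepsilon\ge-O(k)$. Informally, agreement on the output uses $\ell$ bits of $G$, so only $\varepsilon$ bits are left for agreement on queries.

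We call a tag *wide* if it has at least three elements, in the case of free-XOR labels, or if it contains two opposite positions, in the case of independent labels. An observer is *complete* if, in every scenario and with probability $1-O(\delta)$, its record contains every query issued with a wide tag.

**Proposition 11.** *There is an algorithm with input $G$ that makes at most $t\,2^{2\varepsilon+O(k)}$ queries with free-XOR labels, and at most $t\,2^{\varepsilon+O(k)}$ queries with independent labels. If this bound is at most $Q-t$, the algorithm is a complete observer.*

**Proposition 12.** *If a complete observer exists, then $2\varepsilon\gtrsim2\ell-\lambda$ with free-XOR labels, and $\varepsilon\gtrsim\ell$ with independent labels.*

*Proof of Theorem 8.* The constants implicit in these statements do not depend on $\delta$. We can therefore fix $\delta$ so that all their exceptional probabilities are less than $1$. Then $k$ is a constant, and a relation $a\lesssim b$ between numbers means $a\le b+O(1)$.

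If the bound of Proposition 11 is at most $Q-t$, then Proposition 12 gives $m\ge2\ell-\lambda/2-O(1)$ or $m\ge2\ell-O(1)$, respectively. Otherwise, since $\varepsilon\ge-O(1)$, we have $Q/t\le2^{2\varepsilon+O(1)}$ or $Q/t\le2^{\varepsilon+O(1)}$. This gives the second term of each minimum. ∎

## 5. Allowing uncoordinated queries

An evaluator is *non-adaptive* if its set of queries is a function of $(p,G,X_p)$. With free-XOR labels, such an evaluator can be made coordinated without changing the garbler. The reason is that $G$ is nearly independent of the input labels. A query shared by two positions can then be found in a short list computed from $G$ and their common label.

**Theorem 13.** *There are absolute constants $\delta>0$ and $c$ with the following property. Consider a $\delta$-correct, $(Q,\ell,\delta)$-secure gate with free-XOR labels and a non-adaptive evaluator. If $Q\ge t^4\,2^{9(\lambda-\ell)+c}$, then*

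$$m\ge2\ell-\lambda/2-c.$$

The proof is in Appendix C. Notice that exponential security is not needed here. If $t$ is polynomial in $\lambda$ and $\ell=\lambda-O(\log\lambda)$, then a polynomial $Q$ suffices, and the bound is $1.5\lambda-O(\log\lambda)$.

## 6. A gate that uses adaptivity

We now show that the dependence on $Q$ in Theorem 8(1) cannot be removed.

**Theorem 14.** *Let $\lambda$ be even and $1\le s\le\lambda$. There is a gate with free-XOR labels, size $\lambda+s+16$ and $3\lambda+s+4$ queries in which every run is good and $C_1=C_0+\Delta$. For all $Q$ and $\ell$, it is*

$$\big(Q,\ \ell,\ 2Q\,2^{-s}+2^{\ell-\lambda}\big)\text{-secure}.$$

For $s=\lceil\log^2\lambda\rceil$, the size is $\lambda+o(\lambda)$ and the term $2Q\,2^{-s}$ is negligible for every polynomial $Q$. Theorems 13 and 14 thus separate adaptive from non-adaptive evaluation.

The gate combines four known devices. A half gate [Zahur et al. 2015] on short labels produces a one-hot encoding of the position, as in [Heath and Kolesnikov 2021]. The resulting keys are hashed and summed over a small field, as in [Roy 2022]. Encrypted random coefficients hide the scenario, as in [Rosulek and Roy 2021].

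Let $\mathbb F_4=\{0,1,\omega,\omega^2\}$. We identify the position $(i,j)$ with $i+j\omega$, and $\lambda$-bit strings with $\mathbb F_4^{\lambda/2}$. For a string $U$, let $U'$ be its first $s$ bits. Let $H_1,H_2,H_3$ be disjoint portions of the oracle with outputs of $s$, $\lambda$ and $4$ bits.

The garbler chooses $\rho,\sigma\in\mathbb F_4$ uniformly and sets

$$E=A_0+\omega B_0,\qquad F=A_0+\omega^2B_0,\qquad W=\rho E+F+(\sigma+\pi^2)\Delta .$$

For each position $q=(a,b)$, it sets

$$K_q=H_1(0,A_0)+(b+1)A_0'+(a+1)B_0'+(a+1)(b+1)\Delta',\qquad R_q=H_2(q,K_q).$$

The string $G$ consists of

$$\begin{aligned}
G_1&=H_1(0,A_0)+H_1(1,A_1)+B_0',\\
G_2&=W+\textstyle\sum_qR_q,\\
G_{3,q}&=H_3(q,X_q)+(\sigma+\rho q,\ q+\pi+\rho)\qquad(q\in P).
\end{aligned}$$

The output labels are

$$C_0=\sigma E+(\pi+\rho)F+(1+\pi^3)\Delta+\textstyle\sum_q qR_q,\qquad C_1=C_0+\Delta .$$

The evaluator at $p=(i,j)$ proceeds as follows.

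1. Compute $z=H_1(i,A_i)+i(G_1+B_j')$.
2. For each $q=(a,b)\ne p$, compute $R_q=H_2\big(q,\ z+(b+1)A_i'+(a+1)B_j'\big)$.
3. Compute $(u,v)=G_{3,p}+H_3(p,X_p)$.
4. Return $u(A_i+\omega B_j)+v(A_i+\omega^2B_j)+pG_2+\sum_{q\ne p}(p+q)R_q$.

The tags in the first three steps are $\{(i,0),(i,1)\}$, $P\setminus\{q\}$ and $\{p\}$. Two rounds of queries suffice. Appendix D proves Theorem 14 for this gate.

## 7. Related and future work

The closest work is that of Januzelli et al. [2025]. They treat a gate as a joint distribution of labels, oracle answers and garbled information, and derive their bounds from Shannon-type inequalities with an automated prover. We take from them this information-theoretic view and the notion of coordination, although the formal definitions above are our own. They also treat XOR gates. Under their two hypotheses they lose only a negligible additive term, whereas our bounds lose at least a constant.

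Baek and Kim [2024] and Xu et al. [2025] prove the bound $1.5\lambda$ in algebraic models that extend linear garbling. Ashur et al. [2024] proposed a gate of size $4\lambda/3+O(1)$, which Kim [2024] showed to leak information about the truth values.

Making likely oracle queries public goes back to Impagliazzo and Rudich [1989] and was sharpened by Barak and Mahmoody [2009]. Appendix C uses that idea directly. The observer of Proposition 11 serves the same purpose, but its cost is controlled by the number of bits that $G$ has to spare.

Three questions remain open. The first is the case of evaluators that are both adaptive and uncoordinated. There an evaluator cannot identify $M_{pq}$, so Lemma 4(4) does not transfer facts about this part between scenarios. The second is the factor of two between the terms $s/2$ and $s$ in our bounds below full security. The third is the cost of garbling many gates together, to which our bounds do not apply. Hoover et al. [2026] discuss the communication needed for general circuits with a random oracle.

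## 8. Conclusion

We have shown that the value of adaptive queries for a coordinated AND gate depends on the security required. Against polynomially many queries, they reduce the free-XOR cost from $1.5\lambda$ to $\lambda+o(\lambda)$. When security matches the length of the labels, the known sizes $1.5\lambda$ and $2\lambda$ remain optimal. A single free-XOR gate in this model that improves the constant $1.5$ at full security must therefore be both adaptive and uncoordinated.

## Appendix A. Properties of views

*Proof of Lemma 4.* (1) Fix $v$ and $z$. The values $u$ with $\Pr[u\mid v,z]<\delta\,\nu(u\mid v,z)$ have total conditional probability at most $\delta$. For all other values, the inequality holds with additive error $k$.

(2) Let $F=f(Z,V)$ with probability $1-O(\delta)$. Apply (1) with

$$\nu(u\mid v,z)=\Pr[U=u\mid F=f(z,v),\ Z=z],$$

taken to be $0$ if the condition has probability $0$.

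(3) By (1) with a point mass, $h(F\mid U)\lesssim0$. By (2) and the chain rule,

$$h(U,V)\lesssim h(V)+h(U\mid F)=h(V)+h(U)+h(F\mid U)-h(F).$$

(4) By privacy, the laws of $(Z,V_p)$ in two scenarios are at distance at most $\delta$. The same holds for the laws $\mu,\mu'$ of any fixed function of $(Z,V_p)$. The set where $\mu>2\mu'$ has $\mu$-measure at most $2\delta$, and the set where $\mu'>2\mu$ has $\mu$-measure at most $\delta$. The symmetric statements hold for $\mu'$.

Outside a set of probability $O(\delta)$, each density therefore changes by at most $2$ when it is computed with the other scenario's law. Hence $a-b$ changes by $O(1)$. The exceptional set of the given relation is a set of values of $(Z,V_p)$, so its probability changes by at most $\delta$. ∎

*Proof of Lemma 5.* Fix values $z$ and $u$. Consider the views $v$ with part $u$ that the evaluator can have on some labels and some oracle consistent with $z$. The replay produces each such $v$ with probability exactly $2^{-(|v|-|u|)}$, since it must choose the remaining label bits and the remaining answers. These probabilities sum to $\alpha(u)$.

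Lemma 4(1), with $\nu(v\mid u,z)=2^{-(|v|-|u|)}/\alpha(u)$, gives

$$h(V_p)-h(U)=h(V_p\mid U)\lesssim|V_p|-|U|+\log\alpha(U).$$

This is the first claim. The second follows from $\alpha(U)\le1$, and the third by taking the empty part. ∎

*Proof of Lemma 6.* Write $z=(g,e)$, where $e$ contains the observer's coins, queries and answers. Let $\beta(e\mid g)$ be the probability of $e$ when the observer is run on the fixed input $g$ with a uniform oracle. Then $2^{-m}\beta(e\mid g)$ is a probability distribution on records. As in Lemma 4(1), the actual record satisfies

$$\Pr[Z=z]\ge\delta\,2^{-m}\beta(e\mid g)$$

except with probability $\delta$.

The event $Z=z,\ V_I=v$ requires the observer's coins, the labels at $I$, and the oracle's answers to be as listed in $e$ and $v$. Before conditioning, these data are independent, and the queries of $v$ do not occur in $e$. Thus

$$\Pr[Z=z,\ V_I=v]\le\beta(e\mid g)\,2^{-|v|}.$$

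Dividing gives $h(V_I)\ge|V_I|-m-k$, except with probability $\delta$. ∎

*Proof of Lemma 7.* Both claims concern functions of $(Z,V_p)$. By Lemma 4(4), it suffices to prove each in one scenario.

For the first, take $\pi=q$. An attacker at $q$ computes $Z$ and $M_{qp}$. Using $M_{qp}$ as the value of $M_{pq}$, it lists the values of $Y_p$ whose conditional probability is at least $2^{-\ell}$. There are at most $2^\ell$ of them. In a good run, $M_{qp}=M_{pq}$, and $Y_p=C_0$ is inactive at $q$. Secrecy therefore gives $\Pr[h(Y_p\mid M_{pq})\le\ell]=O(\delta)$.

For the second, take $\pi\notin\{p,q\}$. In a good run the attacker at $q$ now also knows $Y_p=Y_q$. It lists the likely values of $X_p$ in the same way. One component of $X_p$ is inactive at $q$, so secrecy applies again. ∎

## Appendix B. Proofs for the adaptive lower bounds

### B.1 Proof of Lemma 10

(1) In a good run, $(M_{pq},Y_p)=(M_{qp},Y_q)$. By Lemmas 4(3) and 7,

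$$h(V_p,V_q)\lesssim h(V_p)+h(V_q)-h(M_{pq})-\ell .$$

In a good run we also have

$$|V_{\{p,q\}}|=|V_p|+|V_q|-|M_{pq}|.$$

For the queries, this follows from coordination. For the labels, it reads $3\lambda=2\lambda+2\lambda-\lambda$ when $L_{pq}$ is non-empty, and $4\lambda=2\lambda+2\lambda$ otherwise. Subtracting gives

$$D(V_{\{p,q\}})\gtrsim D(V_p)+D(V_q)-D(M_{pq})+\ell .$$

By Lemma 5, $D(V_q)\gtrsim0$ and $D(V_p)\gtrsim D(M_{pq})$. This proves the first claim. The second follows from $D(V_q)\gtrsim0$ and Lemma 6.

(2) By Lemma 4(4), we may assume that $\pi$ is the fourth position. Write $J=J_{pqr}$. In a good run,

$$|V_{\{p,q,r\}}|-|V_{\{q,r\}}|=|V_p|-|J|.$$

Indeed, both sides count the queries of $T_p$ whose tags contain neither $q$ nor $r$. Both also count $\lambda$ label bits if the labels are independent and one of $q,r$ is opposite to $p$, and no label bits otherwise.

The views $V_q,V_r$ together determine $J$ and $Y_p=Y_q$. By Lemma 4(2), Lemma 6 and item (1),

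$$\begin{aligned}
h(V_p\mid J,Y_p)&\gtrsim h(V_p\mid V_q,V_r)\\
&=|V_p|-|J|-D(V_{\{p,q,r\}})+D(V_{\{q,r\}})\\
&\gtrsim|V_p|-|J|-\varepsilon,
\end{aligned}$$

where the equality holds in good runs. Since $J$ and $Y_p$ are functions of $(Z,V_p)$, the left side equals $h(V_p)-h(J)-h(Y_p\mid J)$. Rearranging proves the claim. ∎

### B.2 Proof of Proposition 11

We first apply the preceding lemmas with the trivial observer, so that $Z=G$.

*Free-XOR labels.* Let $S=\{p,q,r\}$ be a set of three positions, and take the scenario $\pi\notin S$. Let $N$ be the part of $V_p$ that has no label and has the triples whose tags include $S$.

Each of $M_{pq}$ and $M_{pr}$ determines $N$, and together they are equivalent to $J_{pqr}$. Moreover, $|J_{pqr}|+|N|=|M_{pq}|+|M_{pr}|$. Lemmas 4(3) and 10(1) give

$$D(J_{pqr})+D(N)\gtrsim D(M_{pq})+D(M_{pr})\gtrsim2D(V_p)-2\varepsilon .$$

Since $D(J_{pqr})\lesssim D(V_p)$, we obtain $D(V_p)-D(N)\lesssim2\varepsilon$. By Lemma 5, there is an absolute constant $c_1$ such that

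$$\alpha(N)\ge\alpha_0:=2^{-2\varepsilon-c_1k}$$

with probability $1-O(\delta)$.

A *trial* for $S$ runs the evaluator at $p$ on $G$ with uniformly chosen labels. It sends to $H$ the queries whose tags include $S$, and it answers all others with random bits. Fix the real run and the oracle. Since $H$ agrees with $N$, a trial behaves exactly like a replay of $N$ with the same coins until that replay aborts. The trial thus asks all the queries of $N$ with probability at least $\alpha(N)$.

The algorithm chooses one $p\in S$ for each of the four sets $S$, and performs $\lceil1/(\delta\alpha_0)\rceil$ independent trials for each. As $\varepsilon\ge-O(k)$, it makes at most $t\,2^{2\varepsilon+O(k)}$ queries. When $\alpha(N)\ge\alpha_0$, all the trials for $S$ fail with probability at most $e^{-1/\delta}\le\delta$. So, in the scenario $\pi\notin S$, the following event has probability $1-O(\delta)$:

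> The algorithm asks every query that $p$ issues with a tag including $S$.

If the algorithm makes at most $Q-t$ queries, an attacker at $p$ can test this event. By privacy, the event then has probability $1-O(\delta)$ in every scenario. In a good run, every query with a wide tag is issued, with that tag, by the chosen member of some $S$ contained in the tag. The algorithm is therefore a complete observer.

*Independent labels.* Let $S=\{p,q\}$ be a pair of opposite positions, and take a scenario $\pi\notin S$. The part $N=M_{pq}$ has no label and has the triples whose tags include $S$. Lemmas 5 and 10(1) give $\log(1/\alpha(N))\lesssim\varepsilon$. The preceding argument now applies to the two opposite pairs, with $\alpha_0=2^{-\varepsilon-c_1k}$. ∎

### B.3 Proof of Proposition 12

We now let $Z$ be the record of the complete observer. With probability $1-O(\delta)$, no view contains a triple with a wide tag.

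*Independent labels.* Let $r$ be opposite to $p$, and let $q$ be a third position. Then $J_{pqr}=M_{pq}$ with probability $1-O(\delta)$. By Lemmas 7, 4(2), 10(2) and 5, in that order,

$$\ell\lesssim h(Y_p\mid M_{pq})\lesssim h(Y_p\mid J_{pqr})\lesssim D(J_{pqr})-D(V_p)+\varepsilon\lesssim\varepsilon .$$

*Free-XOR labels.* Write $P=\{p,q,r,r'\}$. For a part $U$ of $V_p$, put

$$D^*(U)=|U|-h(U,Y_p)=D(U)-h(Y_p\mid U).$$

Consider two parts with label component $X_p$.

- $U_\cap$ has the triples whose tags contain $q$, or contain both $r$ and $r'$.
- $U_\cup$ has the triples whose tags differ from $\{p\}$.

These are the intersection and the union of $J_{pqr}$ and $J_{pqr'}$. In particular,

$$|U_\cap|+|U_\cup|=|J_{pqr}|+|J_{pqr'}|.$$

Apply Lemma 4(3) to $(J_{pqr},Y_p)$ and $(J_{pqr'},Y_p)$, each of which determines $(U_\cap,Y_p)$. With Lemma 10(2), this gives

$$D^*(U_\cap)+D^*(U_\cup)\gtrsim D^*(J_{pqr})+D^*(J_{pqr'})\gtrsim2D(V_p)-2\varepsilon .$$

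By Lemma 5, $D^*(U_\cup)\le D(U_\cup)\lesssim D(V_p)$ and $D(U_\cap)\lesssim D(V_p)$. Hence

$$h(Y_p\mid U_\cap)\lesssim2\varepsilon .$$

A tag of $p$ that contains both $r$ and $r'$ is wide. The pair $(X_p,M_{pq})$ therefore determines $U_\cap$, and Lemma 4(2) gives $h(Y_p\mid X_p,M_{pq})\lesssim2\varepsilon$.

On the other hand, the chain rule gives

$$h(Y_p\mid X_p,M_{pq})=h(Y_p\mid M_{pq})+h(X_p\mid M_{pq},Y_p)-h(X_p\mid M_{pq}).$$

The first two terms are each $\gtrsim\ell$ by Lemma 7. The last is $\lesssim\lambda$ by Lemma 4(1), because $L_{pq}$ leaves $2^\lambda$ possible values for $X_p$. We conclude that $2\ell-\lambda\lesssim2\varepsilon$. ∎

## Appendix C. Proof of Theorem 13

We first show that the labels are nearly uniform given $G$. Take $Z=G$ and consider the three strings $A_0$, $B_0$ and $A_0+B_1$. Together they are equivalent to $X$. Any two of them are equivalent to $X_p$ for some position $p$, and the third then reveals an input label inactive at $p$.

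By secrecy, listing the likely values as in Lemma 7, each of the three has density $\gtrsim\ell$ given the other two. The chain rule and Lemma 4(2), which does not use coordination, give $h(X)\gtrsim3\ell$ in every scenario.

There is thus a number $\Gamma=2^{3(\lambda-\ell)+O(k)}\ge1$ such that the actual outcome satisfies $\Pr[X=x\mid G=g]\le\Gamma\,2^{-3\lambda}$ with probability $1-O(\delta)$. Put $\gamma=\delta/\Gamma$. Summing over the outcomes that satisfy this inequality proves the following.

$(*)$ If an event about $(g,X)$ has probability $O(\gamma)$ for every fixed $g$ and freshly sampled free-XOR labels $X$, then it has probability $O(\delta)$ for the real pair $(G,X)$.

Now fix $g$, and take probabilities over freshly sampled labels. Let $\mathcal A_p$ be the query set of position $p$, and put $t_1=t^2/\gamma$. For each unordered pair $\{p,q\}$, with $p$ the lexicographically smaller position, define

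$$\mathcal A_{pq}=\{w:\Pr[w\in\mathcal A_p\mid L_{pq}]\ge\gamma/t\}.$$

This set is a function of $g$ and $L_{pq}$, and it has at most $t_1$ elements. Given $L_{pq}$, the values $X_p$ and $X_q$ are independent. A union bound over the queries of $q$ gives

$$\Pr[\mathcal A_p\cap\mathcal A_q\not\subseteq\mathcal A_{pq}]\le\gamma.\tag{1}$$

We now have ten sets $\mathcal A_S$, indexed by the sets $S$ of one or two positions. Define

$$\mathcal A_P=\{w:\Pr[w\in\mathcal A_S]\ge\gamma/t_1\text{ for some such }S\}.$$

This set depends only on $g$, and it has at most $10t_1^2/\gamma$ elements.

The common labels of two distinct pairs are independent. So are $L_{pq}$ and $X_r$ for $r\notin\{p,q\}$. If $S,S'$ are two distinct pairs, or a pair and a position outside it, a union bound therefore gives

$$\Pr[\mathcal A_S\cap\mathcal A_{S'}\not\subseteq\mathcal A_P]\le\gamma.\tag{2}$$

Define a new evaluator at $p$, which skips any query it has already made. It asks $\mathcal A_P$ with tag $P$, then each $\mathcal A_{pq}$ with tag $\{p,q\}$, and then $\mathcal A_p$ with tag $\{p\}$. It returns the output of the original evaluator.

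Suppose that all the inclusions in (1) and (2) hold. A query in $\mathcal A_P$ is made by every position. A query in $\mathcal A_{pq}\setminus\mathcal A_P$ is made by exactly $p$ and $q$, with tag $\{p,q\}$. Every remaining query is made by only one position. The run is thus coordinated, and by $(*)$ this happens with probability $1-O(\delta)$.

The garbler is unchanged, so size and security are unchanged. The new evaluator makes at most

$$t_2=O(t^4/\gamma^3)=t^4\,2^{9(\lambda-\ell)+O(k)}$$

queries. If $Q\ge2t_2$, the algorithm that asks $\mathcal A_P$ is a complete observer for the new gate. Proposition 12, with $\delta$ a sufficiently small constant, now gives $m\ge2\ell-\lambda/2-O(1)$. ∎

## Appendix D. Proof of Theorem 14

The size and the number of queries can be read from the construction.

*Correctness and coordination.* The first step at $p=(i,j)$ gives $z=H_1(0,A_0)+ij\Delta'$. For $q=(a,b)$ we have $[p=q]=(i+a+1)(j+b+1)$ in $\mathbb F_2$. Hence

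$$z+(b+1)A_i'+(a+1)B_j'=K_q+[p=q]\Delta'.\tag{3}$$

The second step therefore recovers the garbler's $R_q$ for every $q\ne p$. Each call includes its index, so calls with different indices are distinct, and all the tags are exact.

The third step gives $u=\sigma+\rho p$ and $v=p+\pi+\rho$. Since $p^2=i+j\omega^2$, we have

$$A_i+\omega B_j=E+p\Delta,\qquad A_i+\omega^2B_j=F+p^2\Delta .$$

The first two terms of the output thus sum to

$$\sigma E+(\pi+\rho)F+p(\rho E+F+\sigma\Delta)+(p^3+\pi p^2)\Delta .$$

In $\mathbb F_4$ we have $[p=\pi]=1+(p+\pi)^3$, so $p^3+\pi p^2=[p=\pi]+1+\pi^3+\pi^2p$. The sum is therefore

$$\sigma E+(\pi+\rho)F+(1+\pi^3)\Delta+pW+[p=\pi]\Delta .$$

The remaining terms of the output sum to

$$pG_2+\sum_{q\ne p}(p+q)R_q=pW+\sum_qqR_q .$$

Adding the last two expressions gives $Y_p=C_0+[p=\pi]\Delta$.

*Security.* Fix $p=(i,j)$. The garbler makes ten distinct calls. We call *hidden* the five that position $p$ does not make:

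$$H_1(1-i,A_{1-i}),\qquad H_2(p,K_p),\qquad H_3(q,X_q)\quad(q\ne p).$$

Consider an ideal experiment in which the garbler uses new uniform strings for these five answers, independent of the attacker's oracle. Overwriting the oracle with those strings at the hidden calls gives the real experiment. The two experiments can thus be coupled so that they agree until the attacker queries a bit of a hidden call.

In the ideal experiment, fix $X$, $\pi$ and the oracle. The hidden answer of $H_1$ makes $G_1$ uniform. The map $(\rho,\sigma)\mapsto(\sigma+\rho p,\ p+\pi+\rho)$ is a bijection, so $G_{3,p}$ is uniform and independent of $G_1$. The other four hidden answers mask $G_2$ and the remaining $G_{3,q}$ independently. Hence $G$ is uniform.

Since $X_p$ is independent of $\Delta$, the triple consisting of $G$, $X_p$ and the oracle is independent of $\Delta$ in the ideal experiment. Its distribution does not depend on $\pi$.

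Given this triple, each query of the attacker belongs to a hidden call for at most one value of $\Delta'$. For $H_1$ and $H_3$, this is because the input contains an inactive label. For $H_2$, it follows from (3) with $q=p$. The two experiments therefore differ with probability at most $Q2^{-s}$.

It follows that the attacker's outputs in two scenarios are at distance at most $2Q2^{-s}$. Each inactive label is the sum of $\Delta$ and a function of the triple. A list of at most $2^\ell$ strings thus contains it with probability at most $2^{\ell-\lambda}$ in the ideal experiment, and at most $2^{\ell-\lambda}+Q2^{-s}$ in the real one. ∎
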